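\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\scl}{scl}
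\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\RU}{RU}

\begin{document}
\title{Green points in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fields with green points have so far been constructed in characteristic zero. We construct them in every characteristic, with the green points lying in the multiplicative group or in any simple abelian variety, and we give a necessary and sufficient condition on the prescribed green torsion. In particular, Poizat's field of Morley rank $\omega\cdot2$ exists in characteristic $p$. We also determine when a torsion-free green group can be collapsed to finite Morley rank: in characteristic $p$, exactly when the ambient group is not isogenous to one defined over a finite field. The proofs rest on a version in characteristic $p$ of Ax's theorem on formal subgroups.
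\end{abstract}
\maketitle

\section{Introduction}

This paper removes the restriction to characteristic zero from the construction of fields with green points. These are algebraically closed fields $K$ with a distinguished divisible subgroup $G$ of an algebraic group $\E(K)$, obtained by Hrushovski amalgamation. The elements of $G$ are called \emph{green}.

Poizat \cite{Poi} built the first examples, with $\E=\Gm$ and $G$ torsion-free. His field has Morley rank $\omega\cdot2$, and $G$ has rank $\omega$. Caycedo \cite{Cay} extended this to elliptic curves and to arbitrary divisible torsion. Baudisch, Hils, Martin-Pizarro and Wagner \cite{BHMW} collapsed Poizat's field to a \emph{bad field}, that is, a field of finite Morley rank with an infinite proper definable multiplicative subgroup (see also \cite{Hil}). Caycedo and Hils \cite{CH} added torsion to the collapse, and Roche \cite{Roc} obtained fields of finite rank with a non-algebraic subgroup of a simple abelian variety.

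All this work is in characteristic zero. It depends on the Weak CIT \cite{Poi,Zil,Kir}, a consequence of Ax's theorems which is false for $\Gm$ in characteristic $p$. Kowalski \cite[Section 2.2]{Kow2} proposed to prove an Ax--Schanuel theorem in characteristic $p$, to derive a form of the Weak CIT, and to construct from it a version of a bad field. We carry out these three steps.

The following data are fixed throughout:
\begin{itemize}
\item a countable algebraically closed field $k$, of any characteristic;
\item a group $\E$ over $k$, either $\Gm$ or a simple abelian variety, written additively, with $g=\dim\E$ and $R=\End(\E)$;
\item a divisible $R$-submodule $\Gamma$ of $\E(k)$;
\item coprime positive integers $\alpha,\beta$ with $\kappa:=\beta g-\alpha>0$.
\end{itemize}
Let $\CC$ be the class of pairs $(K,G)$ such that $K\supset k$ is algebraically closed, $G$ is a divisible $R$-submodule of $\E(K)$ with $G\cap\E(k)=\Gamma$, and $\beta\td(y/k)\geq\alpha n$ for every $y\in G^n$ that is $R$-linearly independent modulo $\Gamma$. Note that $G$ and $\Gamma$ have the same torsion.

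An irreducible subvariety of $\E^n$ is \emph{free} if it lies in no coset of a proper algebraic subgroup. We call $\Gamma$ \emph{sparse} if $\beta\dim V\geq\alpha n$ for every free $V\subset\E^n$ in which $V\cap\Gamma^n$ is Zariski dense. We say that $\Gamma$ has the \emph{Mordell--Lang property} if every irreducible $V\subset\E^n$ in which $V\cap\Gamma^n$ is dense is a coset. This implies sparseness. Finally, $\E$ is \emph{of Frobenius type} if the characteristic is $p>0$ and $\E$ is isogenous to a group defined over $\Fp$.

\begin{Thm}\label{main1}
The following are equivalent: (1) $\Gamma$ is sparse; (2) $\CC$ is elementary; (3) the rich structures in $\CC$ are $\omega$-saturated. When they hold, the theory $T$ of the rich structures is $\omega$-stable and near model complete. In $T$, the field has Morley rank and U-rank $\omega\cdot\beta$, and $G$ has Morley rank and U-rank $\omega\cdot\kappa$.
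\end{Thm}

\begin{Thm}\label{main2}
\begin{enumerate}
\item If $\E$ is not of Frobenius type and $\Gamma$ has the Mordell--Lang property, then $\CC$ contains a field of Morley rank $\beta$ in which $G$ has Morley rank $\kappa$.
\item If $\E$ is of Frobenius type, then no field $K\supset k$ of finite Morley rank defines a non-zero torsion-free divisible $R$-submodule of $\E(K)$.
\end{enumerate}
\end{Thm}

The theories of green points in \cite{Cay} correspond to characteristic zero, $g=1$, $(\alpha,\beta)=(1,2)$ and $\Gamma$ of finite rank. Since $\Gamma=0$ always has the Mordell--Lang property, Poizat's green field exists in every characteristic, and for torsion-free $G$ Theorem~\ref{main2} says exactly when finite rank can be reached. For instance, let $\E$ be an elliptic curve in characteristic $p$ with transcendental $j$-invariant. Then some field of Morley rank $2$ defines a strongly minimal subgroup of $\E$, with any prescribed divisible torsion (see Remark~\ref{examples}).

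We do not decide whether bad fields exist in characteristic $p$. Their existence would imply that there are only finitely many $p$-Mersenne primes \cite{Wag2}. Our collapse does not apply to $\Gm$ in characteristic $p$, and Theorem~\ref{main2}(2), which is a consequence of \cite{Wag1}, excludes only torsion-free subgroups.

The geometric input is Theorem~\ref{ax}, a form of Ax's theorem \cite{Ax} in characteristic $p$. The closest earlier result is due to Kowalski \cite{Kow1}, who needs additional hypotheses on the group and on the formal map. A related theorem on foliations appears in \cite{BNS}. From Theorem~\ref{ax} we deduce that the predimension is semicontinuous in ultraproducts, even where the Weak CIT fails, and this suffices for Theorem~\ref{main1}. We also deduce the Weak CIT itself when $\E$ is not of Frobenius type.

Section~\ref{sec:str} sets up the amalgamation. Section~\ref{sec:th} contains the geometric results and the axioms for $T$, and Section~\ref{sec:mth} establishes stability and computes ranks. The outline of these sections is that of \cite{Poi,Cay}. Section~\ref{sec:col} treats the collapse.

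\section{Structures}\label{sec:str}

We first introduce the predimension and the rich structures. No assumption on $\Gamma$ is needed here.

\subsection{Preliminaries}

All fields contain $k$, and $\gen X$ is the algebraic closure of $k(X)$. Points of $\E$ are identified with their normalised projective coordinates. The ring $R_{\mathbb Q}=R\otimes\mathbb Q$ is a division ring. Over any field, the connected algebraic subgroups of $\E^n$ are the identity components of the kernels of matrices over $R$. The kernel of a matrix $P$ has dimension $g(n-\rk P)$.

For a tuple $y$ of points of $\E$, let $\ld(y/X)$ be the $R_{\mathbb Q}$-dimension of its span modulo $\E(\gen X)$. For a further tuple $x$ of field elements, possibly empty, put
\[
\delta(x,y/X)=\beta\td(x,y/X)-\alpha\ld(y/X),\qquad \cd(y/X)=g\ld(y/X)-\td(y/X).
\]
Then $\cd(y/X)\geq0$, with equality exactly when the locus of $y$ over $\gen X$ is a coset. Moreover,
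\begin{equation}\label{eq:cd}
\delta(y/X)=\kappa\ld(y/X)-\beta\cd(y/X),\qquad \cd(y,z/X)\geq\cd(y/X)+\cd(z/Xy).
\end{equation}
Let $A\subset C$ be fields and let $y$ have length $n$. Choose a matrix $P$ with $n-\ld(y/C)$ independent rows such that $Py$ lies in $\gen C$. We call $Py$ \emph{the part of $y$ in $C$}. Since $\ld(y/A)=\ld(y/C)+\ld(Py/A)$, we have
\begin{equation}\label{eq:part}
\delta(x,y/A)\geq\delta(x,y/C)+\delta(Py/A).
\end{equation}

An irreducible $V\subset\E^n$ is \emph{rotund} if $\beta\dim PV\geq\alpha\rk P$ for every matrix $P$ over $R$. Rotund varieties are free. A rotund $V$ is \emph{prealgebraic} if $n\geq1$ and $\beta\dim V=\alpha n$. A variety $V$ is \emph{Kummer generic} if $[m]^{-1}V$ is irreducible for all $m\geq1$.

\begin{Fact}[{\cite[Theorems 1.1 and 1.2]{BGH}}]\label{kummer}
In any characteristic, if $V$ is free then, for some $m$, every component of $[m]^{-1}V$ is Kummer generic. In a definable family of varieties, being Kummer generic is a definable condition on the parameter.
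\end{Fact}

The next lemma is a form of the generic hyperplane argument of \cite[Lemme 3.1]{Poi}.

\begin{Lemm}\label{hyper}
Let $w=(w_1,\dots,w_N)$, $e=\td(w/A)$ and $0\leq j\leq e$. Let $h_{li}$, for $1\leq l\leq j$ and $1\leq i\leq N$, be algebraically independent over $A(w)$, and put $h_{l0}=\sum_ih_{li}w_i$. Then the whole family $h$ of $j(N+1)$ elements is algebraically independent over $A$, and
\[
\td(v/Ah)=\min(\td(v/A),e-j)\quad\text{for every tuple $v$ in }\gen{Aw}.
\]
\end{Lemm}
\begin{proof}
If $\td(v/A)\leq e-j$, the locus of $w$ over $\gen{Av}$ has dimension at least $j$, so a generic linear map to $\mathbb A^j$ is dominant on it. Thus $h$ is algebraically independent over $\gen{Av}$, and $\td(v/Ah)=\td(v/A)$. For empty $v$ this gives the first claim, and hence $\td(w/Ah)=e-j$. For the remaining $v$, apply the first case to a subtuple of transcendence degree $e-j$.
\end{proof}

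\subsection{Strong subfields}

A \emph{coloured field} is an algebraically closed field $A$ with a divisible $R$-submodule $G(A)\subset\E(A)$ meeting $\E(k)$ in $\Gamma$. The language is that of fields, with constants for $k$ and a predicate $G$. Subfields of coloured fields are understood to be algebraically closed and to carry the induced colouring. An extension $A\subset B$ is \emph{finite-dimensional} if $\td(B/A)$ is finite, and $B$ is finite-dimensional if it is so over $k$. For such an extension put
\[
\delta(B/A)=\beta\td(B/A)-\alpha\dim_{R_{\mathbb Q}}G(B)/G(A)\in\mathbb Z\cup\{-\infty\}.
\]
This is additive in towers. For green $y$ we have $\delta(\gen{Axy}/A)\leq\delta(x,y/A)$, with equality exactly when $y$ spans $G(\gen{Axy})/G(A)$. For subfields $A,B$ of one coloured field, with $B$ finite-dimensional over $A\cap B$, we have the submodularity inequality $\delta(\gen{AB}/A)\leq\delta(B/A\cap B)$.

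We call $A$ \emph{strong} in $K$, and write $A\leq K$, if $\delta(y/A)\geq0$ for all green tuples $y$ in $K$. Equivalently, $\delta(B/A)\geq0$ for all intermediate $B$ that are finite-dimensional over $A$. Thus $\CC$ is the class of strong extensions of $(k,\Gamma)$.

We recall the usual consequences of submodularity. If $A\leq K$ and $B\subset K$, then $A\cap B\leq B$. Hence $\leq$ is transitive, and the intersection of two strong subfields is strong. Directed unions of strong subfields are strong. Let $A\leq K$ and let $c$ be a finite tuple. Among the finite-dimensional extensions $B\supset Ac$ in $K$, choose one that minimises first $\delta(B/A)$ and then $\td(B/A)$. It is the least strong subfield $\scl(Ac)$ containing $Ac$. Put $\dd(c/A)=\delta(\scl(Ac)/A)$. In $K\in\CC$ every set $X$ then has a strong closure, and we write $\dd(c/X)=\dd(c/\scl(X))$. We have
\[
\dd(cc'/X)=\dd(c/X)+\dd(c'/Xc),\qquad \dd(c/X')\leq\dd(c/X)\ \text{ for }X\subset X'.
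\]

\begin{Lemm}\label{generators}
A finite-dimensional strong extension $A\leq B$ has a green basis $y$ of $G(B)/G(A)$ whose locus over $A$ is Kummer generic. If $x$ is a transcendence basis of $B$ over $\gen{Ay}$, then the locus of $(x,y)$ determines $(B,x,y)$ up to isomorphism over $A$.
\end{Lemm}
\begin{proof}
The locus of any green basis is free, so by Fact~\ref{kummer} a suitable green division point of it has Kummer generic locus $V$. Choose green $y_m$ with $y_1=y$ and $ly_{lm}=y_m$. Each $y_m$ is generic in the irreducible variety $[m]^{-1}V$, so the field type of $(x,(y_m)_m)$ over $A$ is determined. Finally, $G(B)$ is generated over $G(A)$, as an $R$-module, by the coordinates of the $y_m$.
\end{proof}

We call such a pair $(x,y)$ \emph{standard generators} of $B$ over $A$.

Conversely, let $V$ be rotund and defined over $A$. Take a generic point $y$ and a coherent sequence $(y_m)$ of division points. Colour $\gen{Ay}$ by the module that the $y_m$ generate over $G(A)$. By rotundity this is a strong extension of $A$. We denote it by $A[V]$. It is unique when $V$ is Kummer generic.

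We call $A[\E]$ the \emph{green generic extension} of $A$. The \emph{white generic extension} has transcendence degree $1$ and no new green points. Their predimensions are $\kappa$ and $\beta$. For $A\leq K$, an element $x\in K$ has $\dd(x/A)=\beta$ exactly when $\gen{Ax}$ is a white generic extension that is strong in $K$. We then call $x$ \emph{white generic over $A$}. In the same way a green point $y$ is \emph{green generic over $A$} when $\dd(y/A)=\kappa$. All other field elements, respectively green points, have smaller $\dd$.

\subsection{Rich structures}

Let $A\leq B_1,B_2$. Their \emph{free amalgam} is $\gen{B_1B_2}$, with $B_1$ and $B_2$ algebraically independent over $A$, coloured by $G(B_1)+G(B_2)$. A green tuple $y_1+y_2$ in it satisfies $\delta(y_1+y_2/B_2)=\delta(y_1/A)$. So $B_2$, and likewise $B_1$, is strong in the free amalgam.

\begin{Def}
A class $\DD\subset\CC$ is \emph{admissible} if
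\begin{itemize}
\item it contains $k$ and is closed under isomorphisms, subfields, unions of strong chains, and white and green generic extensions;
\item two strong extensions of $A$ in $\DD$, one of them finite-dimensional over $A$, always embed strongly over $A$ in a common member of $\DD$.
\end{itemize}
A structure $K\in\DD$ is \emph{rich} if, whenever $A\leq K$ and $A\leq B\in\DD$ with $B$ finite-dimensional, $B$ embeds strongly in $K$ over $A$.
\end{Def}

The class $\CC$ is admissible. In an admissible class, rich structures exist by the usual chain construction. The isomorphisms between finite-dimensional strong subfields of two rich structures form a back-and-forth system. Hence rich structures are $L_{\infty\omega}$-equivalent, and every isomorphism between strong subfields of rich structures is elementary.

\begin{Lemm}\label{cut}
Let $A\leq B$, with $B=\gen{Aw}$ for an $N$-tuple $w$, $G(B)\neq G(A)$ and $\delta(B/A)=j\beta$. Take $h$ as in Lemma~\ref{hyper}. Colour $B'=\gen{Bh}$ by $G(B)$, and let $A'=\gen{Ah}$. Then $B'$ arises from $B$ by $jN$ white generic extensions, $A'$ arises from $A$ by $j(N+1)$ of them, and $A'\leq B'$ is a proper extension with $\delta(B'/A')=0$.
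\end{Lemm}
\begin{proof}
Let $n=\dim G(B)/G(A)$. Then $\td(B/A)-j=\alpha n/\beta>0$. So $\td(v/A')=\min(\td(v/A),\alpha n/\beta)$ for tuples $v$ in $B$. In particular $A'\cap B=A$. Hence $G(A')=G(A)$, and $\ld(v/A')=\ld(v/A)\leq n$ for green $v$. The claims follow.
\end{proof}

\begin{Lemm}\label{criterion}
Let $\DD$ be admissible and $K\in\DD$. Suppose that, for every finite-dimensional $A\leq K$,
\begin{enumerate}
\item every finite-dimensional $B\in\DD$ with $A\leq B$ and $\delta(B/A)=0$ embeds strongly in $K$ over $A$;
\item $K$ contains a white generic element over $A$.
\end{enumerate}
Then $K$ is rich.
\end{Lemm}
\begin{proof}
Let $A\leq B\in\DD$ be finite-dimensional. As $\kappa$ is prime to $\beta$, after some green generic extensions of $B$ we can apply Lemma~\ref{cut}. Embed $A'$ strongly over $A$ by (2), and then $B'$ over $A'$ by (1). Since $B\leq B'$, the image of $B$ is strong.
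\end{proof}

\section{Theories}\label{sec:th}

We now prove the geometric results and use them to axiomatize the rich structures in $\CC$.

\subsection{Intersections with formal subgroups}

\begin{Thm}\label{ax}
Let $S$ be a connected commutative algebraic group over an algebraically closed field $L$, and let $\TT$ be a closed formal subgroup of its completion $\hat S$ at $0$. Let $\gamma\in\TT(L[[t_1,\dots,t_e]])$ satisfy $\gamma(0)=0$ and lie in no proper algebraic subgroup of $S$. Then
\[
\td(t,\gamma/L)\geq e+\dim S-\dim\TT.
\]
\end{Thm}
\begin{proof}
In characteristic zero we use \cite[Theorem 1F]{Ax}. It says that if a formal subvariety $\mathcal K$ of a formal subgroup $\mathcal A$ has Zariski closure $V$, then $\hat V$ and $\mathcal A$ lie in a formal subgroup of dimension at most $\dim V+\dim\mathcal A-\dim\mathcal K$. Apply it in $\mathbb G_a^e\times S$, to the graph of $\gamma$ and to $\mathcal A=\hat{\mathbb G}_a^e\times\TT$.

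Let the characteristic be $p$. Put $F=L(t,\gamma)$, a subfield of the fraction field $\LL$ of $L[[t]]$. Let $f=\td(F/L)$ and $m=\dim S-\dim\TT$. Differentials are taken over $L$.

\emph{Step 1: we may assume that $\TT$ is smooth and that $\omega\mapsto\gamma^*\omega\in\Omega_F$ is injective on the invariant $1$-forms of $S$.} This is Serre's passage to a maximal morphism \cite{Ser}, and we recall the argument. Consider purely inseparable isogenies $S'\to S$ such that $\gamma$ lifts to some $\gamma'\in S'(F)$. For large $l$, the sum of $l$ independent copies of $\gamma$ is generic in $S$. So $L(S')$ embeds over $L(S)$ in the fraction field of $F^{\otimes l}$, and the degrees of these isogenies are bounded. Take one of maximal degree.

Suppose that the space $\mathfrak k$ of invariant forms killed by $\gamma'^*$ is non-zero. It is stable under the Cartier operator. So its annihilator is a proper $p$-Lie subalgebra of $\Lie S'$, and is the Lie algebra of a subgroup $H$ of height at most one. The image of $\gamma'$ in $S'/H$ has zero differential, so its coordinates lie in $F^p$. The Frobenius of $S'$ factors through $S'/H$, and untwisting this factorisation gives a purely inseparable isogeny $(S'/H)^{(1/p)}\to S'$ of degree $p^{\dim\mathfrak k}$. The point $\gamma'$ lifts along it over $F$, which contradicts maximality.

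As $L[[t]]$ is normal, $\gamma'\in S'(L[[t]])$. Replace $S$ and $\gamma$ by $S'$ and $\gamma'$, and $\TT$ by its reduced preimage. Since $L$ is perfect, this is a smooth formal subgroup. Neither $F$ nor $m$ has changed.

\emph{Step 2: a tower of fields.} Put $F_N=F\cap\LL^{p^N}$. Then $F_N^p\subset F_{N+1}\subset F_N$ and $\bigcap_NF_N=L$. The monomials in $t$ with all exponents below $p^N$ are linearly independent over $\LL^{p^N}$, so
\begin{equation}\label{eq:deg}
[F:F_N]\geq p^{Ne}.
\end{equation}
Let $H_N$ be the kernel of the $N$-th Frobenius of $\TT$, a finite subgroup scheme of $S$. Let $\gamma_N$ be the image of $\gamma$ in $S_N=S/H_N$. The map $\TT\to S_N$ factors through the $N$-th Frobenius, so $\gamma_N\in S_N(F_N)$.

For $N\geq1$, the invariant forms of $S_N$ pull back onto the annihilator of $\Lie H_N=\Lie\TT$, which has dimension $m$. An inverse system of finite-dimensional vector spaces satisfies the Mittag-Leffler condition. So there are invariant forms $\omega_{1,N},\dots,\omega_{m,N}$ on the $S_N$, compatible under pull-back, with the $\omega_{j,0}$ linearly independent. Put $\eta_{j,N}=\gamma_N^*\omega_{j,N}\in\Omega_{F_N}$. The natural map $\Omega_{F_{N+1}}\to\Omega_{F_N}$ sends $\eta_{j,N+1}$ to $\eta_{j,N}$.

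\emph{Step 3: counting degrees.} Let $Z_N\subset F_N^m$ be the space of $F_N$-linear relations among the $\eta_{j,N}$. Then $Z_{N+1}\subset Z_N$, so $\dim_{F_N}Z_N$ is non-increasing and eventually constant. From that point on, all the $Z_N$ have the same reduced echelon basis. Its entries lie in $\bigcap F_N=L$. A non-zero relation over $L$ would also hold among the $\eta_{j,0}$, contrary to Step 1. Hence $Z_N=0$ for large $N$.

The $\eta_{j,N}$ vanish in $\Omega_{F_N/F_{N+1}}$, and $\dim\Omega_{F_N}=f$. So for large $N$ we have $\dim\Omega_{F_N/F_{N+1}}\leq f-m$, that is, $[F_N:F_{N+1}]\leq p^{f-m}$. Comparison with \eqref{eq:deg} gives $e\leq f-m$.
\end{proof}

\subsection{Intersections with algebraic subgroups}

We call ultraproducts of fields, tuples of fixed length, or members of a definable family of varieties their \emph{limits}, and we denote a limit by dropping the index $i$. Assertions involving $i$ are meant for almost all $i$. In particular, bounded integer invariants are taken to be constant. Limits of generic points are generic. We shall use repeatedly that a union of definable sets which is closed under limits is definable, by compactness.

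Let $A_i\subset K_i$ be algebraically closed fields. Let $F_i\subset K_i$ be generated over $A_i$ by a tuple of fixed length and of transcendence degree $e$. Choose a separating transcendence basis $s_i$ among the generators. Taylor expansion is the $A_i$-homomorphism $\tau_i:F_i\to F_i[[t_1,\dots,t_e]]$ that sends $s_i$ to $s_i+t$ and is the identity modulo $t$. Taking limits coefficientwise gives $\tau:F\to F[[t]]$. Put
\[
C=\{a\in F:\tau a=a\}.
\]
In characteristic zero, $C=A$. In characteristic $p$ we have $C=\bigcap_NF^{p^N}$, because $\tau_ia\equiv a$ modulo $(t_1^{p^N},\dots,t_e^{p^N})$ exactly when $a\in F_i^{p^N}$. In both cases $C$ contains $A$ and is algebraically closed in $F$.

\begin{Lemm}\label{taylor}
Let $\B_i$ be semiabelian varieties over $A_i$ from one definable family. Let $z_i\in\B_i(F_i)$ lie in a coset, defined over $A_i$, of a connected subgroup of dimension $r$. Let $S$ be the least algebraic subgroup of $\B$ over $L=\gen F$ that contains $\gamma=\tau z-z$. Then
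\[
\td(s,z/C)\geq e+\max(0,\dim S-r).
\]
\end{Lemm}
\begin{proof}
In suitable local coordinates, the completion of the $i$-th subgroup is the graph of a tuple of power series in $r$ variables, and it contains $\tau_iz_i-z_i$. Being a subgroup and containing a given point are expressed by polynomial identities among coefficients. So the coefficientwise limit is a formal subgroup $\TT\subset\hat\B$ of dimension $r$ that contains $\gamma$. Theorem~\ref{ax}, applied to $\TT\cap\hat S$, gives $\td(t,\gamma/L)\geq e+\max(0,\dim S-r)$. Now $L(t,\gamma)=L(\tau s,\tau z)$ and $\tau$ is an embedding over $C$. Thus $\td(t,\gamma/L)\leq\td(s,z/C)$.
\end{proof}

\begin{Prop}\label{key}
Let $x_i$ be tuples in $K_i$ and let $y_i\in\E(K_i)^n$. There is a field $C$ with $A\subset C\subset K$ such that
\[
\td(x,y/C)\geq\td(x_i,y_i/A_i)+g\max\bigl(0,\ld(y/C)-\ld(y_i/A_i)\bigr).
\]
In particular $\delta(x,y/C)\geq\delta(x_i,y_i/A_i)$. In characteristic zero one can take $C=A$.
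\end{Prop}
\begin{proof}
Apply Lemma~\ref{taylor} with $F_i=A_i(x_i,y_i)$, $z_i=y_i$ and $r=g\ld(y_i/A_i)$. A row vector $P$ over $R$ kills $\tau y-y$ exactly when $Py\in\E(C)$. So $\dim S=g\ld(y/C)$. The inequality for $\delta$ follows because $\beta g\geq\alpha$.
\end{proof}

The next result is the Weak CIT, stated for limits.

\begin{Thm}\label{wcit}
If $\E$ is not of Frobenius type, then $\cd(y/A)\leq\cd(y_i/A_i)$. Consequently
\begin{equation}\label{eq:strict}
\delta(y/A)\geq\delta(y_i/A_i)+\kappa\bigl(\ld(y/A)-\ld(y_i/A_i)\bigr)\geq\delta(y_i/A_i).
\end{equation}
\end{Thm}
\begin{proof}
The second assertion follows from the first by \eqref{eq:cd}. In characteristic zero the first is contained in Proposition~\ref{key}. Let the characteristic be $p$. Passing to a subtuple changes neither side and lets us assume that $y$ is linearly independent over $A$, of length $n\geq1$. Take $F_i=A_i(y_i)$. For a limit $h$ of natural numbers $h_i$, let $\sigma_h$ be the limit of the maps $a\mapsto a^{p^{h_i}}$. It is an automorphism of $K$ that preserves $A$. The \emph{level} of a tuple in $F$ not contained in $A$ is the largest $h$ such that the tuple lies in $\sigma_hF$. The tuple then does not lie in $\sigma_hC$.

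Put $w^1=y$. Given a non-empty tuple $w^j$, of level $h^j$, let $y^j$ be a subtuple that is a basis of its span over $\sigma_{h^j}C$. Let $w^{j+1}$ be the part of $w^j$ in $\sigma_{h^j}C$. It lies in that field, which is algebraically closed in $\sigma_{h^j}F$. The process ends with a basis $(y^1,\dots,y^m)$ of the span of $y$ over $A$. We have $h^1=0$, the differences $h^{j+1}-h^j$ are infinite, and $y^l$ lies in $\sigma_{h^j}C$ for $l>j$. Put
\[
\E_j=\sigma_{h^j}^{-1}\E,\qquad z^j=\sigma_{h^j}^{-1}y^j\in\E_j(F)^{n_j},\qquad \B=\textstyle\prod_j\E_j^{n_j}.
\]
Each $z^j$ is $\End(\E_j)$-linearly independent modulo $\E_j(C)$.

The simple abelian varieties $\E_j$ are pairwise non-isogenous. Otherwise $\E$ is isogenous to $\sigma_h\E$ for some infinite $h$. The fields $k$ and $\sigma_hk$ are algebraically independent over $\Fp$, since a non-zero polynomial $Q(X,Y)$ remains non-zero under the substitution $Y=X^q$ for large $q$. So the field type over $k$ of the parameters of $\sigma_h\E$ is finitely satisfiable in $\Fp$. This makes $\E$ isogenous to an abelian variety over $\Fp$, contrary to the hypothesis.

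Every proper connected subgroup of $\B$ is therefore killed by a non-zero homomorphism $\B\to\E_j^{n_j}\to\E_j$, for some $j$. By the independence of the $z^j$, none of them contains $\tau z-z$. At index $i$, the product of the relative Frobenius maps is an isogeny $\B_i\to\E^n$ that sends $z_i$ to $(y_i^1,\dots,y_i^m)$. So Lemma~\ref{taylor} applies with $r=g\ld(y_i/A_i)$ and $S=\B$. Also $s$ is algebraic over $C(z)$, because $y^1=z^1$ and the other $y^j$ lie in $C$. Hence
\begin{align*}
gn-\cd(y_i/A_i)&\leq\td(z/C)\leq\sum_j\td(z^j/C)=\sum_j\td(y^j/\sigma_{h^j}C)\\
&\leq\sum_j\td(y^j/A,y^{j+1},\dots,y^m)=\td(y/A).\qedhere
\end{align*}
\end{proof}

\begin{Rem}
For $\Gm$ in characteristic $p$ the conclusion fails. With $a$ transcendental, $y_i=(a,1-a,a^{p^i},1-a^{p^i})$ has $\cd=1$, whereas the limit has $\cd=2$.
\end{Rem}

\subsection{Axiomatizing $\CC$}

Call a coloured field $A$ \emph{sparse} if $G(A)$ satisfies, over $A$, the condition that defines sparseness of $\Gamma$. The green points of $V$ are dense exactly when $V$ has a green generic point in some ultrapower. So $A$ is sparse if and only if it is strong in all its ultrapowers.

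\begin{Prop}\label{semi}
Let $A$ be sparse and $A\leq K_i$ for all $i$. Then $A\leq K$, and $\delta(x,y/A)\geq\delta(x_i,y_i/A)$ whenever the $y_i$ are green.
\end{Prop}
\begin{proof}
Apply Proposition~\ref{key} with $A_i=A$ for all $i$, and let $Py$ be the part of $y$ in $C$. By \eqref{eq:part},
\[
\delta(x,y/A)\geq\delta(x_i,y_i/A)+\delta(Py/A).
\]
It remains to show that $\delta(y/A)\geq0$ for green $y$. We use induction on the length of $y$, with $x$ empty. If the $y_i$ lie in $A$, this holds by sparseness. Otherwise $\td(y/C)>0$, so $Py$ is shorter than $y$, and both terms on the right are non-negative.
\end{proof}

\begin{Cor}\label{elementary}
If $\Gamma$ is sparse, then $\CC$ is elementary and all its members are sparse.
\end{Cor}
\begin{proof}
A coloured field is in $\CC$ exactly when no free $V\subset\E^n$ over $k$ with $\beta\dim V<\alpha n$ has a green generic point in it. By Proposition~\ref{semi}, $\CC$ is closed under ultraproducts. So for each such $V$ there is a proper closed $V'\subset V$ over $k$ with $V\cap G^n\subset V'$ throughout $\CC$. These inclusions axiomatize $\CC$ among coloured fields.

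Let $K\in\CC$, and let $A\leq K$ be finite-dimensional with standard generators $(x,y)$ over $k$. For a green tuple $u$ in an ultrapower $K^*$ we have
\[
\delta(x,y,u/k)\geq\delta(x,y,u_i/k)\geq\delta(x,y/k).
\]
So $\delta(u/A)\geq0$, that is, $A\leq K^*$. Taking the directed union over $A$ gives $K\leq K^*$.
\end{proof}

\begin{Rem}\label{examples}
Apart from $\Gamma=0$, the Mordell--Lang property is known in the following cases:
\begin{itemize}
\item the characteristic is zero and $\Gamma$ has finite rank \cite{McQ};
\item $\E$ is not of Frobenius type and $\Gamma$ is torsion \cite{PR};
\item $\E$ is defined over $\Fp$ and $\Gamma$ is torsion, supported on finitely many primes \cite{Box}.
\end{itemize}
On the other hand, $\Gamma=\Fp^\times$ is not sparse, since it is dense in free curves in $\Gm^n$ for every $n$. So in characteristic $p$ the torsion cannot be arbitrary.
\end{Rem}

\subsection{The theory of the rich structures}

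\begin{Lemm}\label{rotund}
In a definable family of subvarieties of $\E^n$, rotundity is a definable condition.
\end{Lemm}
\begin{proof}
Irreducibility and dimension are definable, so among irreducible varieties the failure of rotundity is a union of definable conditions. We show that it is closed under limits. Let $V_i$ be defined over $M_i$, with generic point $y_i$, and suppose that $\beta\dim Q_iV_i<\alpha\rk Q_i$. Put $A_i=\gen{M_i,Q_iy_i}$. Then $\delta(y_i/A_i)>\beta\dim V-\alpha n$. Take $C$ from Proposition~\ref{key}, and let $Py$ be the part of $y$ in $C$. As $y$ is generic in $V$ over $M$, we have $\dim V\geq\td(y/C)+\dim PV$. Hence
\[
\beta\dim PV-\alpha\rk P\leq\beta\dim V-\alpha n-\delta(y/C)<0.\qedhere
\]
\end{proof}

Suppose that $\Gamma$ is sparse. Let $T$ consist of the axioms for $\CC$ and of the \emph{EC-property}: the green points of every prealgebraic variety are Zariski dense in it. By Lemma~\ref{rotund} this is first-order.

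In $\aleph_1$-saturated members of $\CC$, the type of a countable subfield $A$ determines whether it is strong, and the type of $Ac$ determines $\dd(c/A)$. This is because the type of any witnessing tuple can be transferred.

\begin{Prop}\label{rich}
The rich structures in $\CC$ are models of $T$, and the $\aleph_1$-saturated models of $T$ are rich. Hence $T$ is complete and the rich structures are $\omega$-saturated.
\end{Prop}
\begin{proof}
Let $K$ be rich and $V$ prealgebraic. Define $V$ and a given proper closed subset over a finite-dimensional $A\leq K$. An embedding of $A[V]$ gives a green point of $V$ outside that subset.

Now let $K\models T$ be $\aleph_1$-saturated, and let $A\leq K$ be finite-dimensional. We verify the conditions of Lemma~\ref{criterion}.

(1) If $A\leq B$ is a proper extension with $\delta(B/A)=0$, then $B=A[V]$ for a prealgebraic Kummer generic $V$. By the EC-property and saturation, $K$ contains a green $y$ generic in $V$ over $A$. Since $0\leq\delta(\gen{Ay}/A)\leq\delta(y/A)=0$, the field $\gen{Ay}$ is strong and $y$ spans its green points over $A$. It is isomorphic to $B$ by Lemma~\ref{generators}.

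(2) Fix $N$. We first find $x\in K$ with $\delta(x,u/A)\geq\beta$ for all green $u$ of length at most $N$. Choose $m$ with $\alpha m\geq1+gN$. Apply Lemma~\ref{hyper} to a generic point $(x,y)$ of $\mathbb A^1\times\E^{\beta m}$ over $A$, with $e-j=\alpha m$. We may take $h$ in $K$, and $(x,y)$ algebraically independent from $A'=\scl(Ah)$ over $\gen{Ah}$. Then
\[
\td(v/A')=\min(\td(v/A),\alpha m)\quad\text{for $v$ in }\gen{Axy}.
\]
So the locus of $y$ over $A'$ is prealgebraic, and $x\in\gen{A'y}$. As in (1), we may take $y$ green in $K$. Then $B=\gen{A'y}$ is strong, and $y$ spans $G(B)/G(A')$.

Given $u$, choose a green basis $u_1u_2u_3$ of its span over $A$, such that $u_1$ spans the part in $A'$ and $u_1u_2$ spans the part in $B$. Over $A'$, the tuple $u_2$ has the same span as $Py$ for a matrix $P$ of rank $|u_2|\leq N$. Therefore
\[
\delta(x,u/A)\geq\delta(u_1/A)+\delta(x,u_2/A')+\delta(u_3/B)\geq\beta(1+g|u_2|)-\alpha|u_2|\geq\beta.
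\]

Let $x^*$ be the limit of these elements as $N\to\infty$, in an ultrapower of $K$. By Corollary~\ref{elementary} and Proposition~\ref{semi}, $\delta(x^*,u/A)\geq\beta$ for all green $u$ in the ultrapower. So $\dd(x^*/A)=\beta$. Any realisation in $K$ of its type over $A$ is white generic.

The last assertion follows because all rich structures are $L_{\infty\omega}$-equivalent.
\end{proof}

This proves that (1) implies (2) and (3) in Theorem~\ref{main1}. If $\Gamma$ is not sparse, the type of a green generic point of an offending variety is finitely satisfiable in $k$. It is therefore realised in an ultrapower of $k$, and in every $\omega$-saturated coloured field. So (2) and (3) both fail.

\section{Model-theoretic properties}\label{sec:mth}

Let $\Gamma$ be sparse. We work in a monster model $\bar K$ of a complete theory whose $\aleph_1$-saturated models are rich members of an admissible class. The theory $T$ is one example, and Section~\ref{sec:col} provides another.

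\subsection{Near model completeness}

\begin{Prop}
Every formula is equivalent to a Boolean combination of existential formulas.
\end{Prop}
\begin{proof}
Let $c$ and $c'$ satisfy the same existential formulas. By saturation there is an embedding $f:\scl(c)\to\bar K$ with $f(c)=c'$. So $\dd(c'/k)\leq\delta(f(\scl(c))/k)=\dd(c/k)$. By symmetry equality holds. The image of $f$ is then strong, and $f$ is elementary. The claim follows by compactness.
\end{proof}

\subsection{$\omega$-stability}

Fix an $\aleph_1$-saturated $M\prec\bar K$. It is strong in $\bar K$ and sparse. For a finite tuple $c$, the field $\scl(Mc)$ is small and invariant under automorphisms fixing $Mc$, so it lies in $\acl(Mc)$. Thus $c$ is interalgebraic over $M$ with standard generators of $\scl(Mc)$.

\begin{Lemm}\label{nearby}
Let $(x,y)$ be standard generators over $M$ of a strong subfield of $\bar K$. Suppose that the types over $M$ of tuples $(x_i,y_i)$ converge, along an ultrafilter, to that of $(x,y)$, and that $\dd(x_i,y_i/M)\geq\dd(x,y/M)$. Then
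\[
\dd(x_i,y_i/M)=\delta(x_i,y_i/M)=\delta(x,y/M),\qquad\scl(Mx_iy_i)=\gen{Mx_iy_i}.
\]
If moreover $\td(x_i,y_i/M)\geq\td(x,y/M)$, then $(x_i,y_i)$ and $(x,y)$ have the same type over $M$.
\end{Lemm}
\begin{proof}
The $y_i$ are green, and the limit of the $(x_i,y_i)$ has the type of $(x,y)$ over $M$. By Proposition~\ref{semi},
\[
\dd(x_i,y_i/M)\leq\delta(\gen{Mx_iy_i}/M)\leq\delta(x_i,y_i/M)\leq\delta(x,y/M)=\dd(x,y/M).
\]
So equality holds throughout. Hence $\gen{Mx_iy_i}$ is strong, and $y_i$ spans its green points over $M$. The tuple $(x_i,y_i)$ lies on the locus of $(x,y)$, and under the last hypothesis it is generic there. Lemma~\ref{generators} then gives an isomorphism between strong subfields, and this is elementary.
\end{proof}

\begin{Prop}\label{upper}
For every finite $c$,
\[
\RM(c/M)\leq\rho(c):=\omega\cdot\dd(c/M)+\td(\scl(Mc)/M).
\]
In particular the theory is $\omega$-stable, $\RM(\bar K)\leq\omega\cdot\beta$ and $\RM(G)\leq\omega\cdot\kappa$.
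\end{Prop}
\begin{proof}
We may assume that $c$ consists of standard generators. By Lemma~\ref{nearby}, its type has a neighbourhood in which every other type has smaller $\rho$. Over $M$, Morley rank is Cantor--Bendixson rank, so the inequality follows by induction on $\rho$.

There is at most one white generic type over $M$. Every other $1$-type has $\dd<\beta$, and so has rank below $\omega\cdot\beta$. Hence $\RM(\bar K)\leq\omega\cdot\beta$. The same argument with the green generic type applies to $G$.
\end{proof}

\subsection{Ranks}

The white generic types over the finite-dimensional strong subfields are compatible, so they define a global type. It is invariant under translations, and is therefore the generic type of $(\bar K,+)$. In the same way the green generic types define the generic type of $G$.

If $\dd(c/A)=0$ then $\RU(c/A)$ is finite: take $M\supset A$ independent from $c$ and apply Proposition~\ref{upper}. All U-ranks are below $\omega^2$. By Lascar's inequalities, the coefficient of $\omega$ in the U-rank is additive.

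\begin{Lemm}\label{ratio}
Let $r$ be the coefficient of $\omega$ in the U-rank. Alternatively, if all U-ranks are finite and vanish when $\dd=0$, let $r$ be the U-rank itself. Then $\beta\,r(G)=\kappa\,r(\bar K)$. So if $1\leq r(\bar K)\leq\beta$, then $r(\bar K)=\beta$ and $r(G)=\kappa$.
\end{Lemm}
\begin{proof}
Let $y$ consist of $\beta$ successive green generic points, with $N$ coordinates in all. Then $\delta(\gen y/k)=\kappa\beta$. Apply Lemma~\ref{cut} with $j=\kappa$, and embed $B'$ strongly in $\bar K$. Computing $r(y,h)$ in the two orders gives
\[
\beta\,r(G)+\kappa N\,r(\bar K)=\kappa(N+1)\,r(\bar K)+r(y/h).
\]
The last term vanishes because $\dd(y/h)=0$. For the final claim, recall that $\kappa$ is prime to $\beta$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main1}]
Let $\bar K\models T$. By Proposition~\ref{upper} and Lemma~\ref{ratio}, it suffices to show that $\RU(\bar K)$ is infinite. Take a proper extension $A'\leq B'$ of predimension $0$, as in the last proof. Free amalgams of arbitrarily many copies of $B'$ over $A'$ embed strongly in $\bar K$. So an element of $B'\setminus A'$ has a non-algebraic type over $A'$ with $\dd=0$.

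Let $x=(x_1,\dots,x_n)$ be independent realisations of this type. Let $\lambda_1,\dots,\lambda_n$ be successive white generic elements over $\scl(A'x)$, and put $z=\sum\lambda_lx_l$. If $x'$ is conjugate to $x$ over $A'\lambda z$, then $\dd(xx'/A')=0$, so $\dd(\lambda/A'xx')=n\beta$. Thus $\lambda$ is algebraically independent over $A'xx'$, and $\sum\lambda_l(x_l-x_l')=0$ forces $x'=x$. So $x$ is definable over $A'\lambda z$, and
\[
\RU(\bar K)\geq\RU(z/A'\lambda)\geq\RU(x/A'\lambda)=\RU(x/A')\geq n.\qedhere
\]
\end{proof}

\section{A variant: finite Morley rank}\label{sec:col}

Until the last subsection, $\E$ is not of Frobenius type and $\Gamma$ has the Mordell--Lang property. We adapt the collapse of \cite{BHMW}, with the Kummer generic codes of \cite{Hil,CH}. We bound the number of all solutions of a code, which makes the difference sequences of those papers unnecessary.

\subsection{Codes}

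For an irreducible variety $W$, write $\ld W$ and $\delta(W)$ for the values at a generic point over a field of definition. For prealgebraic $V$, let $V^\circ$ be the set of points of $V$ that lie on no irreducible $W\subset V$ with $0<\dim W<\dim V$ and $\delta(W)\geq0$. If $V$ is defined over $A=\gen A$ and $y\in V^\circ$, then
\begin{equation}\label{eq:tri}
\text{$y$ lies in $A$, \quad or $y$ is generic in $V$ over $A$, \quad or $\delta(y/A)<0$.}
\end{equation}
No coset of positive dimension contained in $V$ meets $V^\circ$, since such a coset has $\delta>0$.

\begin{Lemm}
The set $V^\circ$ is uniformly definable in definable families of prealgebraic varieties.
\end{Lemm}
\begin{proof}
A point $y\in V\subset\E^n$ is outside $V^\circ$ exactly when, for some $P$ of rank $n-s$ with $0<s<n$, the set $V\cap(y+\ker P)$ has dimension at least $\alpha s/\beta$ at $y$. This is a union of definable conditions, so we check that it is closed under limits.

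Let $W_i\subset V_i$ witness that $y_i\notin V_i^\circ$. Let $w_i$ be generic in $W_i$ over an algebraically closed field of definition $A_i$ of $V_i$ and $W_i$. Let $W$ be the locus of $w$ over $A$. Equations for $W$ are limits of equations that vanish on $W_i$. So $y\in W\subset V$ and $\dim W>0$. By \eqref{eq:strict}, $\delta(W)\geq\kappa(\ld W-\ld W_i)\geq0$. Since $\ld W_i<n$ and $\delta(V)=0$, this also shows that $W\neq V$.
\end{proof}

Call a prealgebraic $V\subset\E^n$ \emph{minimal} if $V^\circ$ is dense in $V$. This is a definable condition. By the description in the last proof, it means that $\beta\dim PV>\alpha\rk P$ whenever $0<\rk P<n$. A minimal variety has finite stabiliser.

Two minimal varieties $V,V'\subset\E^n$ are \emph{equivalent} if $mV'$ is a translate of $PV$, for some $m\geq1$ and some square matrix $P$ of rank $n$. This means that, over some algebraically closed field of definition, they have generic points with the same span.

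Equivalence is definable in families, because it too is closed under limits. Indeed, let $y_i,y_i'$ be such generic points over $A_i$. Theorem~\ref{wcit} gives $\cd(y,y'/A)\leq\cd(y/A)$. By \eqref{eq:cd}, the locus of $y'$ over $\gen{Ay}$ is a coset. It meets $V'^\circ$, so it is a point. The inequality then gives $\ld(y,y'/A)=n$.

Enumerate the $k$-definable families of subvarieties of the various $\E^n$, and close each under translations. From each family discard the members that are not minimal and Kummer generic. Then discard those that are equivalent to a member of an earlier family. The resulting definable families $\VV_1,\VV_2,\dots$ are the \emph{codes}. Each is closed under translations, and members of different codes are inequivalent.

\begin{Lemm}\label{coded}
Let $A\leq B$ be a proper finite-dimensional extension with $\delta(B/A)=0$. Then $B$ contains a copy of $A[V]$, for some member $V$ of a code.
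\end{Lemm}
\begin{proof}
Shrink $B$ so that $\td(B/A)$ is least possible. Then $B=\gen{Ay}$, where $y$ is a green basis whose locus $W$ is minimal and Kummer generic. Some member $V'$ of a code has $mV'$ equal to a translate of $PW$, with $m$ and $P$ as above. Choose a green $y'$ with $my'=Py$. Its locus is a component of $[m]^{-1}(PW)$, hence a translate of $V'$.
\end{proof}

\subsection{Counting solutions}

Let $V\subset\E^n$ be a member of a code, defined over $K\in\CC$. A \emph{solution} of $V$ is a green point of $V^\circ$. By \eqref{eq:tri}, if $V$ is defined over $M\leq K$, then every solution outside $M$ is generic over $M$.

\begin{Lemm}\label{bounds}
For each code $\VV$ there are integers $\lambda_0$, $\lambda_1(t)$ and $\lambda_2$ such that the following hold for all $K\in\CC$ and all $V\in\VV$ defined over $K$.
\begin{enumerate}
\item If a subfield $M$ contains more than $\lambda_0$ solutions, then $V$ is defined over $M$.
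\item If $M\leq K$ and $\td(K/M)\leq t$, then the solutions meet at most $\lambda_1(t)$ cosets of $\E(M)^n$.
\item If $K=k$, there are at most $\lambda_2$ solutions.
\end{enumerate}
\end{Lemm}
\begin{proof}
In each case we suppose that there is no bound and take an $\aleph_1$-saturated limit of counterexamples.

(1) If $V$ is not defined over $M$, then its solutions in $M$ also lie on a field conjugate $V'\neq V$ in $\VV$, defined over $K$. In the limit, uncountably many solutions of $V$ lie on some $V'\neq V$ in $\VV$. One of them is outside a countable strong field of definition of $V$ and $V'$. It is generic in $V$, so $V\subset V'$. This is absurd, as the two varieties have the same dimension.

(2) In the limit, $M\leq K$ by \eqref{eq:strict}, and the solutions meet uncountably many cosets. For finite $c$, the space $G(\gen{Mc})/G(M)$ is finite-dimensional, and so countable. Let $b$ be a finite parameter for $V$. We can thus choose solutions $y^1,y^2,\dots$ with $y^l$ outside $\gen{Mby^1\dots y^{l-1}}$. The locus of $y^l$ over this field has positive dimension and meets $V^\circ$, so it is not a coset. By \eqref{eq:cd},
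\begin{equation}\label{eq:grow}
\cd(y^1,\dots,y^N/M)\geq N-|b|.
\end{equation}
But green tuples in $K_i$ have $\ld$ at most $\beta t/\alpha$ over $M_i$. By Theorem~\ref{wcit}, the left side is at most $g\beta t/\alpha$ for all $N$, a contradiction.

(3) In an ultrapower of $k$ we obtain \eqref{eq:grow} in the same way, with $M=k$. The Mordell--Lang property says that the left side is $0$.
\end{proof}

\begin{Lemm}\label{count}
For each code $\VV$ and each $t$ there is $\lambda$ with the following property. Let $M\leq K$ be in $\CC$, and let $V\in\VV$ have more than $\lambda$ solutions in $K$. Suppose that no translate of $V$ by a point of $G(K)^n$ is defined over $M$. Then $\td(K/M)>t$. Moreover, there are a green tuple $u$ and a solution $y$ such that $V$ is defined over $\gen{Mu}$ and $y$ is generic in $V$ over this field.
\end{Lemm}
\begin{proof}
By Lemma~\ref{bounds}(1), applied to translates of $V$, each coset of $\E(M)^n$ contains at most $\lambda_0$ solutions. So a field of definition of $V$ of transcendence degree at most $t'$ over $M$ contains at most $\lambda_0\lambda_1(t')$ solutions. This gives the first claim for large $\lambda$.

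Adjoin $\lambda_0+1$ solutions to $M$. The result is a field of definition of $V$, of transcendence degree at most $t_0=(\lambda_0+1)gn$ and predimension at most $\beta t_0$ over $M$. Now adjoin new solutions one at a time. By \eqref{eq:tri}, each one that is not generic lowers the predimension over $M$, which cannot become negative. So a generic one appears within $\beta t_0+1$ steps. It is enough that $\lambda$ also exceeds $\lambda_0\lambda_1(t_0+\beta t_0gn)$.
\end{proof}

\subsection{The class $\CC^\mu$}

Let $t_j$ be at least $g$ and at least the dimension of every member of $\VV_1,\dots,\VV_j$. Choose $\mu_j$ at least as large as the bound $\lambda_2$ for $\VV_j$ and the bound of Lemma~\ref{count} for $\VV_j$ and $t_j$. Let $\CC^\mu$ be the class of $K\in\CC$ in which, for all $j$, every $V\in\VV_j$ has at most $\mu_j$ solutions. This class is elementary and contains $k$.

\begin{Lemm}\label{small}
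Let $M\in\CC^\mu$. The white and green generic extensions of $M$ are in $\CC^\mu$. If $V\in\VV_j$ is defined over $M$, then $M[V]$ respects the bound $\mu_l$ for all $l>j$.
\end{Lemm}
\begin{proof}
Suppose that $M\leq K$, that $\td(K/M)\leq t_l$, and that some $V'\in\VV_l$ has more than $\mu_l$ solutions in $K$. By Lemma~\ref{count} we may assume that $V'$ is defined over $M$. Some solution $y'$ is outside $M$, so it is generic and $\delta(y'/M)=0$. The white and green generic extensions contain no such tuple. In $M[V]$, the minimality of $V$ makes $y'$ a green basis over $M$. Then $V'$ is equivalent to $V$, and $l=j$.
\end{proof}

\begin{Prop}
The class $\CC^\mu$ is admissible.
\end{Prop}
\begin{proof}
Only amalgamation remains to be proved. Let $A\leq B_1,B_2$ be in $\CC^\mu$, and suppose that some $V\in\VV_j$ has more than $\mu_j$ solutions in the free amalgam $K$. We show that a proper strong extension of $A$ embeds strongly in both $B_1$ and $B_2$. Induction on the finite transcendence degree then completes the proof. Write green tuples of $K$ as $y=y_1+y_2$, with $y_l$ green in $B_l$.

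Some green translate of $V$ is defined over $B_1$ or over $B_2$. Indeed, if none is defined over $B_1$, take $u$ and $y$ from Lemma~\ref{count} with $M=B_1$. Then $V-y_1$ is the locus of $y_2$ over $\gen{B_1u_2}$. By the independence of $B_1$ and $B_2$, it is defined over $\gen{Au_2}\subset B_2$.

By symmetry, assume that $V$ is defined over $B_2$. Any solution $y$ outside $B_2$ is generic over $B_2$. So $V-y_2$ is the locus of $y_1$ over $B_2$, and is defined over $A$. There is such a solution, as $B_2\in\CC^\mu$. After a further translation, therefore, $V$ is defined over $A$ and has a solution in $B_1$ outside $A$.

For every solution $y$ outside $B_2$, both $V$ and $V-y_2$ are now defined over $A$. Since the stabiliser of $V$ is finite, $y_2$ lies in $A$, and so $y$ lies in $B_1$. As $B_1\in\CC^\mu$, some solution is not in $B_1$. It must lie in $B_2$ and outside $A$. Hence $A[V]$ embeds strongly in both $B_1$ and $B_2$.
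\end{proof}

\subsection{The theory $T^\mu$}

Call $K\in\CC^\mu$ \emph{closed} if $K[V]\notin\CC^\mu$ for every member $V$ of a code defined over $K$. By Lemma~\ref{coded}, a closed $K$ has no proper finite-dimensional strong extension of predimension $0$ in $\CC^\mu$.

Rich structures are closed. To see this, choose a finite-dimensional $A\leq K$ over which $V$ is defined and which contains all its solutions. If $K[V]$ were in $\CC^\mu$, so would be $A[V]$, and richness would provide another solution.

\begin{Prop}
Let $K_0$ be rich in $\CC^\mu$. Then every $\aleph_1$-saturated model of its theory $T^\mu$ is rich.
\end{Prop}
\begin{proof}
Strong countable subfields can be transferred between $\aleph_1$-saturated models. So it suffices to treat one $\aleph_1$-saturated ultrapower $K$ of $K_0$.

We first show that $K$ is closed. Let $V\in\VV_j$ be the limit of varieties $V_i$ over $K_0$, and let $y_i$ be the generic point that generates $K_0[V_i]$. By Lemma~\ref{small}, these fields violate one and the same bound $\mu_l$, with $l\leq j$. Let $u_i$ list $\mu_l+1$ distinct solutions in $K_0[V_i]$ of a member of $\VV_l$. By \eqref{eq:strict}, $K$ is strong in the limit of the $K_0[V_i]$. So $K'=\gen{Ky}$ is a copy of $K[V]$. As $u_i$ is in the span of $y_i$ over $K_0$, Theorem~\ref{wcit} gives
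\[
\cd(y,u/K)\leq\cd(y_i,u_i/K_0)=\cd(y/K).
\]
By \eqref{eq:cd}, the locus $Z$ of $u$ over $K'$ is a coset of a connected subgroup $S$.

The green points of $K'$ are dense in $Z$. To see this, choose a square matrix $Q$ over $R$ with image $S$ that acts on $S$ as an integer $m\geq1$. Choose a green $u'$ with $mu'=u$. Then $u^0=u-Qu'$ is a green point of $Z$. It lies in $K'$, because $mu^0=(m-Q)u$ and $m-Q$ is constant on $Z$. The infinite group $G(K')$ is dense in the simple group $\E$. So the points $u^0+Qv$, with $v$ green in $K'$, are dense in $Z$.

The property of listing $\mu_l+1$ distinct points of $W^\circ$, for some $W\in\VV_l$, is constructible. It holds at the generic point $u$ of $Z$, and hence at a green point of $K'$. Thus $K[V]\notin\CC^\mu$, and $K$ is closed.

We now apply Lemma~\ref{criterion}. For (1), amalgamate $B$ and $K$ over $A$ in $\CC^\mu$. By submodularity $\delta(\gen{KB}/K)=0$, so $B\subset K$. For (2), take successive white generic elements $x_1,\dots,x_N$ in $K_0$, with $N>\delta(A/k)$. Since $K_0\leq K$, we have $\sum_l\dd(x_l/A)\geq N\beta-\delta(A/k)$. So some $x_l$ has $\dd(x_l/A)=\beta$.
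\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(1)]
Section~\ref{sec:mth} applies to $T^\mu$. We claim that the last hypothesis of Lemma~\ref{nearby} now holds automatically. In the notation of that lemma, identify $(x,y)$ with the limit of the $(x_i,y_i)$. Let $M^*$ be the corresponding ultrapower of $M$, and let $Py$ be the part of $y$ in $M^*$. From $\delta(x_i,y_i/M)=\delta(x,y/M)=\beta|x|+\delta(y/M)$ we get $\delta(y_i/M)\geq\delta(y/M)$. On the other hand, \eqref{eq:part} and \eqref{eq:strict} give
\[
\delta(y/M)\geq\delta(y_i/M)+\kappa\bigl(\ld(y/M^*)-\ld(y_i/M)\bigr)+\delta(Py/M).
\]
The last two terms are non-negative, so both vanish. As $M$ is closed and $M\leq M^*\in\CC^\mu$, the tuple $Py$ is empty. Hence $\ld(y_i/M)=\ld(y/M^*)=\ld(y/M)$. It follows that $\td(x_i,y_i/M)=\td(x,y/M)$, as claimed.

So the type of a tuple of standard generators has a neighbourhood in which every other type has smaller $\dd$. By induction, $\RM(c/M)\leq\dd(c/M)$ for all $c$. In particular $\RM(\bar K)\leq\beta$ and $\RM(G)\leq\kappa$. Lemma~\ref{ratio}, with $r$ the U-rank, shows that both bounds are attained.
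\end{proof}

\subsection{Groups of Frobenius type}

\begin{proof}[Proof of Theorem~\ref{main2}(2)]
Suppose that $G$ is such a submodule. Its image under an isogeny is again non-zero, divisible and torsion-free, and by divisibility it is stable under the endomorphisms of the target. So we may assume that $\E$ is defined over a finite field $\mathbb F_q$.

The $q$-power Frobenius belongs to $R$, so it maps $G$ onto $G$. It is therefore an automorphism of the reduct $(K,+,\cdot,G)$, which has finite Morley rank. In this reduct every element of $\acl(\emptyset)$ has a finite Frobenius orbit, so $\acl(\emptyset)=\Fp$. By Wagner's theorem \cite{Wag1}, in a field of finite Morley rank, with any additional structure, $\acl(\emptyset)$ is an elementary substructure. So $G$ has a non-zero point over $\Fp$. Such a point is torsion, a contradiction.
\end{proof}

\end{document}
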